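# A short proof of the Berthet–Kanade theorem on testing the initial distribution of a Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthet and Kanade determined how many samples are needed to distinguish two initial distributions of a reversible Markov chain observed after $t$ steps. We derive both their upper and lower bounds from one identity that holds for every test. The proof uses no total variation distance, Kullback–Leibler divergence, Pinsker inequality or Neyman–Pearson lemma. It needs weaker hypotheses and improves both constants. We also show that the new constants are optimal, and that a hypothesis-free extension stated in the arXiv version of their paper is false.

## 1. The theorem

Let $P$ be an irreducible reversible transition matrix on a set $\mathcal X$ of size $d$, with stationary distribution $\pi$. Distributions are row vectors, and inequalities between vectors are coordinatewise. Put
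$$\langle u,v\rangle_\pi=\sum_x \frac{u_xv_x}{\pi_x}.$$
Reversibility says that $P_{xy}/\pi_y$ is symmetric in $x$ and $y$, so $u\mapsto uP$ is self-adjoint for this inner product. Fix an orthonormal basis of left eigenvectors $u_1=\pi,u_2,\dots,u_d$, with eigenvalues $\lambda_1=1,\lambda_2,\dots,\lambda_d$.

Given distributions $\mu,\mu'$ and an integer $t\ge0$, write
$$p=\mu P^t,\qquad q=\mu'P^t,\qquad D=\sum_{i=2}^d\lambda_i^{2t}\,\langle u_i,\mu-\mu'\rangle_\pi^2,$$
with the convention $0^0=1$.

A *test* sees $n\ge1$ independent samples $z=(z_1,\dots,z_n)$, all from $p$ or all from $q$, and outputs $\mu$ or $\mu'$. Its *error* is the larger of its two probabilities of being wrong. The *likelihood-ratio test* outputs $\mu$ if $\prod_jp_{z_j}>\prod_jq_{z_j}$, and $\mu'$ otherwise.

The main result of Berthet and Kanade is that the sample complexity has order $1/D$. All theorem numbers for their paper refer to the arXiv version.

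**Theorem A** ([1, Theorems 6 and 7]). *Let $\varepsilon\in(0,1)$ and $\delta\in(0,1/4)$. Suppose that the coordinatewise ratios of any two of $\mu,\mu',\pi$ lie in $[\varepsilon,1/\varepsilon]$.*

- *If $nD\ge16\,\varepsilon^{-5/2}\log(1/\delta)$, the likelihood-ratio test has error less than $\delta$.*
- *If $nD\le8\,\varepsilon\delta^2$, every test has error at least $1/2-\delta$.*

We prove the following statement, which contains Theorem A.

**Theorem 1.** *Let $\varepsilon,\delta\in(0,1)$.*

**(a)** *If $\mu,\mu'\le\pi/\varepsilon$ and $nD\ge8\,\varepsilon^{-1}\log(1/\delta)$, the likelihood-ratio test has error less than $\delta$.*

**(b)** *If $\mu,\mu'\ge\varepsilon\pi$ and $nD\le16\,\varepsilon\delta^2$, every test has error at least $1/2-\delta$.*

Section 2 is the entire proof. Section 3 compares it with earlier arguments. Section 4 contains complements on which the proof does not depend.

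## 2. Proof of Theorem 1

**One sample.** Put
$$h=1-\sum_x\sqrt{p_xq_x}=\frac12\sum_x\big(\sqrt{p_x}-\sqrt{q_x}\big)^2\in[0,1].$$
We have $p-q=\sum_i\lambda_i^t\langle u_i,\mu-\mu'\rangle_\pi u_i$, and the term $i=1$ vanishes because $\mu-\mu'$ sums to zero. Hence
$$D=\sum_x\frac{(p_x-q_x)^2}{\pi_x}=\sum_x\big(\sqrt{p_x}-\sqrt{q_x}\big)^2\left(\sqrt{\frac{p_x}{\pi_x}}+\sqrt{\frac{q_x}{\pi_x}}\right)^2. \tag{1}$$
Since $P$ has nonnegative entries and $\pi P=\pi$, the bounds assumed on $\mu,\mu'$ also hold for $p,q$.

- In case (a), the last factor in (1) is at most $4/\varepsilon$. So $D\le8h/\varepsilon$, and $nh\ge\log(1/\delta)$.
- In case (b), it is at least $4\varepsilon$. So $D\ge8\varepsilon h$, and $nh\le2\delta^2$.

**$n$ samples.** Fix a test, and let $s$ be the sum of its two probabilities of being wrong. Of the two likelihoods $\prod_jp_{z_j}$ and $\prod_jq_{z_j}$, let $A(z)$ be that of the hypothesis the test accepts at $z$, and $R(z)$ that of the one it rejects. The test is wrong exactly when it rejects the true hypothesis, and the product $AR$ does not depend on the test. Summing over $z\in\mathcal X^n$ therefore gives
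$$\sum_zR=s,\qquad\sum_zA=2-s,\qquad\sum_z\sqrt{AR}=\Big(\sum_x\sqrt{p_xq_x}\Big)^n=(1-h)^n. \tag{2}$$

(a) The likelihood-ratio test has $R\le A$, so $R\le\sqrt{AR}$. As $h>0$, its error is at most
$$s\le(1-h)^n<e^{-nh}\le\delta .$$

(b) For any test, the Cauchy–Schwarz and Bernoulli inequalities applied to (2) give
$$s(2-s)\ge(1-h)^{2n}\ge1-2nh\ge1-4\delta^2 .$$
This says that $(1-s)^2\le4\delta^2$. So the error is at least $s/2\ge1/2-\delta$. ∎

If randomized tests are allowed, the bound $s\ge1-2\delta$ holds for each value of the random seed, and hence on average.

## 3. Earlier proofs, and what is new

**The original proof.** The only published proof of Theorem A that I know is the one in [1]. It treats the two bounds by different methods.

| | Berthet–Kanade | Section 2 |
|---|---|---|
| Comparing $D$ with a divergence | A second-derivative analysis of $1+y/2-cy^2-\sqrt{1+y}$ for Hellinger distance, and a separate estimate for KL, both passing through $\chi^2$ | The factorization (1) |
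| Upper bound | The risk of the likelihood-ratio test in terms of total variation, a Hellinger–total variation inequality, and tensorization | $R\le A$ in (2) |
| Lower bound | A total variation bound for all tests, Pinsker's inequality, and additivity of KL | Cauchy–Schwarz in (2) |

Section 2 imports no lemma from [1] and no result from statistics or information theory. Beyond the eigenbasis, which is needed to state the theorem, it uses only Cauchy–Schwarz and the inequalities $1-kh\le(1-h)^k\le e^{-kh}$.

**The textbook route.** One can also derive Theorem A from the Hellinger characterization of binary testing; see [2], and [8, §2.5] for errors close to $1/2$. The standard proof of that characterization has three stages:

1. Identify the optimal risk in terms of total variation, by the Neyman–Pearson argument.
2. Bound total variation above and below in terms of Hellinger distance.
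3. Tensorize.

Identity (2) holds for an arbitrary test, so the first stage and the conversions between distances are unnecessary. In particular, we never need to know which test is optimal.

Kazemi, Pensia and Jog [5] give a streamlined sample complexity proof for general priors, using data processing and a lemma on Bernoulli distributions. For equal priors their formula covers errors up to $1/32$, whereas (b) concerns errors near $1/2$.

**Credit.** The tools in Section 2 are classical.

- The quantity $1-h$ is the Bhattacharyya coefficient, or Hellinger affinity. Its use in bounding testing errors goes back to Kraft [6], Hoeffding and Wolfowitz [3], Kailath [4] and Le Cam [7].
- The inequality $s(2-s)\ge(1-h)^{2n}$ is known. Its usual proof applies Cauchy–Schwarz to the minimum and maximum of the two likelihoods [9, §2.4]. Ours is a variant that uses the rejected and accepted likelihoods.
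- The first equality in (1) appears in [1], and the second is a standard way to compare Hellinger and quadratic distances.

**What is new.** I claim no new general inequality for testing. The contribution is the reduction of both halves of Theorem A to (1) and (2), together with the following results, which to my knowledge have not been stated before.

- Each half needs only a one-sided comparison with $\pi$. Neither needs a comparison between $\mu$ and $\mu'$.
- The factor $16\varepsilon^{-5/2}$ improves to $8/\varepsilon$, and $8\varepsilon\delta^2$ improves to $16\varepsilon\delta^2$. Both are optimal in the sense of Proposition 2.
- The hypothesis in (a) cannot be dropped, contrary to [1, Theorem 10].

## 4. Complements

### 4.1 Sample complexity and the statistical window

Fix $\delta\in(0,1/4)$, and let $n^*_{\mu,\mu',t}$ be the least $n$ for which some test has error less than $\delta$. If $\varepsilon\pi\le\mu,\mu'\le\pi/\varepsilon$, then
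$$\frac{\varepsilon}{D}\le n^*_{\mu,\mu',t}\le\frac{16\log(1/\delta)}{\varepsilon D}, \tag{3}$$
where all three terms are infinite if $D=0$.

The lower bound is Theorem 1(b) with $1/4$ in place of $\delta$. For the upper bound, note that $D\le\varepsilon^{-1}\sum_x|p_x-q_x|\le2/\varepsilon$. The threshold for $n$ in Theorem 1(a) therefore exceeds $1$, and rounding it up costs at most a factor of $2$.

For $i\ge2$, the entries of $u_i$ sum to $\langle u_i,\pi\rangle_\pi=0$. So for small $\alpha>0$, the vectors $\pi\pm\alpha u_i$ are distributions satisfying the hypothesis of Theorem A. For this pair, $D=4\alpha^2\lambda_i^{2t}$.

Let $\lambda_{[2]}$ and $\lambda_{[d]}$ have the largest and smallest absolute value among $\lambda_2,\dots,\lambda_d$, and assume $\lambda_{[2]}\ne0$. Take $(\mu,\mu')$ to be the pair above for $\lambda_{[d]}$, and $(\gamma,\gamma')$ the pair for $\lambda_{[2]}$. Then (3) gives the statistical window theorem [1, Theorem 8]:
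$$\frac{n^*_{\mu,\mu',t}}{n^*_{\gamma,\gamma',t}}\asymp\frac{n^*_{\mu,\mu',0}}{n^*_{\gamma,\gamma',0}}\cdot\frac{\lambda_{[2]}^{2t}}{\lambda_{[d]}^{2t}}.$$
The implied constants depend only on $\varepsilon$ and $\delta$. Both sides are infinite if $\lambda_{[d]}=0$ and $t\ge1$.

### 4.2 The constants are optimal

**Proposition 2.** *Even under the stronger hypothesis of Theorem A:*

**(i)** *For each $\varepsilon\in(0,1)$, the factor $8/\varepsilon$ in Theorem 1(a) cannot be replaced by a smaller number depending only on $\varepsilon$.*

**(ii)** *The factor $16$ in Theorem 1(b) cannot be replaced by a larger absolute constant.*

*Proof.* In both parts take $t=0$, and let $P$ have all rows equal to $\pi$.

(i) For small $\theta>0$, put $b=\varepsilon(\theta+\theta^2)$ and
$$\mu=(\theta+\theta^2,\ \theta-\theta^2,\ 1-2\theta),\qquad \mu'=(\theta-\theta^2,\ \theta+\theta^2,\ 1-2\theta),\qquad \pi=(b,\ b,\ 1-2b).$$
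In the first two coordinates, the ratios of $\mu$ and $\mu'$ to $\pi$ are $\frac1\varepsilon$ and $\frac1\varepsilon\cdot\frac{1-\theta}{1+\theta}$. The ratios in the third coordinate, and all ratios of $\mu$ to $\mu'$, tend to $1$ as $\theta\to0$. So the hypothesis of Theorem A holds for small $\theta$. Also,
$$D=\frac{8\theta^3}{\varepsilon(1+\theta)},\qquad h=2\theta\big(1-\sqrt{1-\theta^2}\big)\sim\theta^3 .$$

Let $n=2k$, and let $T$ be the set of samples in which states $1$ and $2$ occur equally often. On $T$ the two likelihoods agree. So every test satisfies
$$s\ge\sum_{z\in T}R=\sum_{z\in T}\sqrt{AR}=(1-h)^n\,r^{\otimes n}(T),\qquad\text{where } r_x=\frac{\sqrt{\mu_x\mu'_x}}{1-h}.$$
Here $r$ is a distribution with $r_1=r_2$. Let $S$ be the number of $1$s minus the number of $2$s in $k$ independent draws from $r$. The law of $S$ is symmetric. Splitting the sample into halves and applying Cauchy–Schwarz gives
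$$r^{\otimes n}(T)=\sum_{j=-k}^k\Pr(S=j)^2\ge\frac1{n+1}.$$
Thus every test has error at least $(1-h)^n/(2n+2)$.

Suppose that (a) held with $K>0$ in place of $8/\varepsilon$. Taking $\delta=e^{-nD/K}$, we would have
$$\frac{(1-h)^n}{2n+2}<e^{-nD/K}$$
for all large even $n$. Letting $n\to\infty$ gives $K\ge D/(-\log(1-h))$. The right-hand side tends to $8/\varepsilon$ as $\theta\to0$.

(ii) For small $\theta>0$, take
$$\pi=\big(\tfrac12,\tfrac12\big),\qquad\mu=\big(\tfrac{1+\theta}2,\tfrac{1-\theta}2\big),\qquad\mu'=\big(\tfrac{1-\theta}2,\tfrac{1+\theta}2\big),\qquad\varepsilon=\tfrac{1-\theta}{1+\theta}.$$
The hypothesis of Theorem A holds, and $D=4\theta^2$. With $n=1$, the likelihood-ratio test has error $1/2-\theta/2$.

Suppose that (b) held with $\kappa$ in place of $16$. Taking $\delta=2\theta/\sqrt{\kappa\varepsilon}$ would give $\theta/2\le\delta$, that is, $\kappa\le16/\varepsilon$. Letting $\theta\to0$ gives $\kappa\le16$. ∎

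### 4.3 The hypothesis in (a) cannot be dropped

Theorem 10 in the arXiv version of [1] asserts that there is a universal constant $c$ such that, for arbitrary $\mu,\mu'$, the likelihood-ratio test has error less than $\delta$ whenever $nD\ge c\log(1/\delta)$. Proposition 2(i) rules this out. Here is a direct counterexample for any fixed $t\ge0$.

On two states, let $\pi=(b,1-b)$ with $0<b<1$. Let the chain stay put with probability $1/2$, and otherwise resample from $\pi$. Take $\mu=(2/3,1/3)$ and $\mu'=(1/3,2/3)$. Then $p-q=2^{-t}(1/3,-1/3)$, so
$$D=\frac{4^{-t}}{9b(1-b)}\longrightarrow\infty\qquad\text{as } b\to0.$$
For small $b$, the assertion would give error below $1/5$ from a single sample. But every one-sample test has
$$s\ge\sum_x\min(p_x,q_x)=1-\frac{2^{-t}}3\ge\frac23,$$
so its error is at least $1/3$.

The argument in [1] replaces $\mu$ by $\tilde\mu=(1-\eta)\mu+\eta(\mu+\mu'+\pi)/3$. This ensures $\tilde\mu\ge\eta\pi/3$, but not the bound $\tilde\mu\le3\pi/\eta$ that the argument needs. Theorem A is unaffected.

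Theorem 1(a) supplies the correct general statement. For arbitrary $\mu\ne\mu'$, the likelihood-ratio test has error less than $\delta$ whenever
$$nD\ge8M\log(1/\delta),\qquad\text{where } M=\max_x\frac{\max(\mu_x,\mu'_x)}{\pi_x}.$$

## References

[1] Q. Berthet and V. Kanade. Statistical windows in testing for the initial distribution of a reversible Markov chain. *AISTATS 2019*, PMLR 89, 246–255. arXiv:1808.01857.

[2] Z. Bar-Yossef. *The Complexity of Massive Data Set Computations*. PhD thesis, University of California, Berkeley, 2002.

[3] W. Hoeffding and J. Wolfowitz. Distinguishability of sets of distributions. *Ann. Math. Statist.* 29 (1958), 700–718.

[4] T. Kailath. The divergence and Bhattacharyya distance measures in signal selection. *IEEE Trans. Commun. Technol.* 15 (1967), 52–60.

[5] H. Kazemi, A. Pensia and V. Jog. The sample complexity of distributed simple binary hypothesis testing under information constraints. arXiv:2506.13686. Extended abstract in *COLT 2025*.

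[6] C. Kraft. Some conditions for consistency and uniform consistency of statistical procedures. *Univ. California Publ. Statist.* 2 (1955).

[7] L. Le Cam. Convergence of estimates under dimensionality restrictions. *Ann. Statist.* 1 (1973), 38–53.

[8] A. Pensia, V. Jog and P.-L. Loh. The sample complexity of simple binary hypothesis testing. arXiv:2403.16981. Extended abstract in *COLT 2024*.

[9] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
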